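# Online Multi-Resource Allocation with Multi-Class Arrivals: Sharp Bounds for Group Fairness and Efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the online allocation of $m$ divisible resources to adversarially arriving agents from $K$ classes, with valuations in $[1,\theta]$. Zargari, Nekouyan Jazi, Sun and Tan introduced the single-resource problem. They left open the multi-resource case and the Pareto frontier between efficiency and $(\gamma,\beta)$-fairness. For all $m$, $K$ and $\theta$, we determine the optimal guarantee up to a constant factor, under proportional fairness and under every fixed $\gamma\in[0,\infty]$. With many resources and classes we also find the leading constants. Efficiency costs the *sum* $\ln m+\ln(m\theta)$, while proportional fairness costs the *product* $\ln m\cdot\ln(m\theta)$. Nash welfare is cheaper than proportional fairness by a factor of exactly $e$. Finally, we determine the asymptotic Pareto frontier for proportional fairness and for every $\gamma\ge1$. Our algorithms are deterministic, and our lower bounds hold for randomized algorithms.

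## 1 Introduction

A data center or a network operator must commit capacity to requests without knowing which requests will follow. The requests come from different tenants or user groups, and maximizing total value may starve some of them. Zargari et al. [ZNST25] formalized this tension as *Multi-class Online Resource Allocation* (McORA). For a single resource, they obtained optimal proportional fairness and its trade-off with efficiency. For the family of $(\gamma,\beta)$-fairness objectives, they showed order-optimality with two classes.

Most motivating applications involve several resources. A job needs processors and memory together, and a flow needs every link of one of its paths. The single-resource solution reserves a share for each class. With many resources, such reservations can lose a factor of $K$, because it is not known in advance which classes will compete with each other. This leads to the two questions posed at the end of [ZNST25]:

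> *How much group fairness can be guaranteed online when agents need several resources?*
>
> *What is the Pareto frontier between efficiency and $(\gamma,\beta)$-fairness?*

We answer the first for general packing constraints, and the second asymptotically.

### 1.1 Our Contributions and Techniques

Throughout the paper,
$$R=m\theta,\qquad L=1+\ln m,\qquad \Lambda=1+\ln(m\theta),\qquad \sigma=1-1/\gamma\ \text{ for }\gamma>1 .$$

**Optimal guarantees for every objective.** Each entry below has matching upper and lower bounds. The middle column holds for all $m,K,\theta$, up to factors that depend only on $\gamma$. The last column is exact up to a factor $1+o(1)$ when $m\to\infty$, $K/L\to\infty$ and $\ln K=o(\Lambda)$. Most rows need only some of these conditions.

| Objective | Order of the optimal guarantee | Sharp asymptotics |
|---|---|---|
| Efficiency ($\gamma=0$) | $\Lambda$ | $L+\Lambda$ |
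| $0<\gamma<1$ | $\Lambda+\ln K$ | $L/(1-\gamma)+\Lambda$ |
| Nash welfare ($\gamma=1$) | $\min\{K,L\}\,\Lambda$ | $L\Lambda/e$ |
| Proportional fairness | $\min\{K,L\}\,\Lambda$ | $L\Lambda$ |
| $1<\gamma\le\infty$ | $\min\{R^{\sigma}L^{1-\sigma},\ K(L+\ln(1+R^\sigma/K))\}$ | $K(L+\Lambda)$ |

Thus $\gamma=1$ is a phase transition. It is the largest $\gamma$ for which the guarantee is polylogarithmic in all parameters. With one resource, the guarantees of [ZNST25] for efficiency, Nash welfare and proportional fairness all equal $1+\ln\theta$. With many resources, the three separate.

**Pareto-optimal trade-offs.** Let $\alpha^*$ and $\beta^*$ be the best efficiency and fairness guarantees attainable separately. For proportional fairness and every $\gamma\ge1$, the frontier in large systems is the line $\alpha^*/\alpha+\beta^*/\beta=1$. For $\gamma>1$, we also find the asymptotic frontier with any fixed number of classes and resources, which includes the single-resource setting.

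The upper bounds combine exponential resource prices with a concave function that sets each class's willingness to pay. The main new tool for the lower bounds is a simulation. It shows that $m$ resources can imitate about $\ln m$ single-resource instances, each with a valuation range of nearly $m\theta$. The offline benchmark has a full budget in each of them, while the online algorithm has a single budget for all. Hiding the moment at which each class leaves then produces the product, with the exact constants.

## 2 Related Work

**Online allocation without fairness guarantees.** Increasing sequences of valuations give the logarithmic lower bounds for one-way trading and online knapsack [EFKT01, ZCL08]. Exponential prices give logarithmic ratios for online routing and packing [AAP93, BN09] and for multidimensional knapsack [YZH+21]. The order $\Lambda$ for efficiency is therefore familiar. Our Lemma 1 is a primal-dual argument in this tradition; see also [ABC+16]. Our shrinking resource sets descend from the triangular instances of [KVV90, ANR95].

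**Fairness among offline agents.** When items arrive and agents are fixed, logarithmic guarantees for Nash welfare and proportional fairness are known given predictions of total values [BGGJ22, BGH+23]. Other power means are treated in [BKM22, HLSW25], and concave objectives in [DJ12, Pat25]. From this literature we borrow a base allocation that keeps utilities away from zero, and the analysis through the sum $\sum_jU_j(\mathbf w)/U_j(\mathbf x)$. Our factors $1/(1-\gamma)$ and $R^\sigma L^{1-\sigma}$ have counterparts in [DJ12] and [HLSW25], respectively. In those problems each item is allocated upon arrival, so there is no stock to save for later agents.

**Fairness among online agents.** The closest work is [ZNST25] and its extension to indivisible units and overlapping classes [ZNH+25]. Both have one resource. Fair online routing was studied in [GMP01, BN06], where the objective is the sorted vector of bandwidths of individual requests. The bounds of [BN06] are also essentially products of two logarithms, of the network size and of the capacity ratio, but they do not address utilities aggregated by class. The recent work [EFLM26] considers many resources with stochastic arrivals and individual fairness.

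## 3 Problem Formulation and Preliminaries

### 3.1 Problem Formulation

There are $m$ resources, each with capacity normalized to $1$. Agent $t$ reveals a class $j_t\in[K]$, a rate limit $r_t>0$, and a finite menu $O_t$. Option $o\in O_t$ has a valuation $v_o$ and a demand vector $a_o\in\mathbb R_{\ge0}^m$. The algorithm must irrevocably choose
$$x_t\in\mathcal X_t=\Big\{x\in\mathbb R_{\ge0}^{O_t}:\sum\nolimits_o x_o\le r_t\Big\}.$$
The class utilities and resource loads are
$$U_j(\mathbf x)=\sum_{t:\,j_t=j}\ \sum_{o\in O_t}v_ox_{t,o},\qquad z(\mathbf x)=\sum_t\sum_{o\in O_t}a_ox_{t,o}.$$
An allocation is feasible if $z(\mathbf x)\le\mathbf 1$. The algorithm knows only $m$, $K$ and $\theta$ in advance. The case $m=1$ with one option per agent is McORA with a common fluctuation ratio. Our upper bounds allow arbitrary menus and rate limits. Our lower bounds use single options and rate limits that never bind.

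### 3.2 Illustrative Examples

**Cloud computing.** Classes are tenants. An option is a placement of a job, and its demand lists the processor, memory and storage shares it uses.

**Bandwidth allocation.** Resources are links and classes are user groups. The menu of a flow is its set of admissible paths.

### 3.3 Assumptions and Performance Metrics

**Assumption 1.** Every option satisfies $\|a_o\|_\infty=1$ and $v_o\in[1,\theta]$.

The first condition only fixes units: service is measured by its dominant resource share. Other demands may be arbitrarily small. A unit of service uses at least one unit of resource in total, so every feasible $\mathbf w$ satisfies $\sum_jU_j(\mathbf w)\le R$.

The following notions are those of [ZNST25].

**Definition 1 ($\beta$-Proportional Fairness).** An allocation $\mathbf x$ is $\beta$-PF if $\frac1K\sum_jU_j(\mathbf w)/U_j(\mathbf x)\le\beta$ for every feasible $\mathbf w$. Here $0/0=0$.

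**Definition 2 ($(\gamma,\beta)$-Fairness).** Let $W_\gamma(\mathbf x)=\big(\frac1K\sum_jU_j(\mathbf x)^{1-\gamma}\big)^{1/(1-\gamma)}$. This is read as the geometric mean (Nash social welfare, NSW) for $\gamma=1$, and as the minimum for $\gamma=\infty$. An allocation $\mathbf x$ is $(\gamma,\beta)$-fair if $W_\gamma(\mathbf w)\le\beta W_\gamma(\mathbf x)$ for every feasible $\mathbf w$. It is $\alpha$-competitive if it is $(0,\alpha)$-fair.

Let $\beta^*_{\rm PF}$, $\beta^*_\gamma$ and $\alpha^*=\beta_0^*$ be the infima of the guarantees that online algorithms achieve on all instances. The AM–GM inequality gives $\beta_1^*\le\beta^*_{\rm PF}$. We write $f\sim g$ if $f/g\to1$ along every sequence of parameters meeting the stated conditions, with $\gamma$ fixed.

**Remark 1 (Mixing and Randomization).** If several online algorithms are simulated on the same input, any convex combination of their outputs is a feasible online allocation. In particular, the expected output of a randomized algorithm is a deterministic algorithm. Our lower bounds therefore hold for randomized algorithms against an oblivious adversary, even if they are judged by the expected utilities $\mathbb E U_j$.

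## 4 The Algorithm and Its Efficiency

All our algorithms are mixtures of two components. The first allocates by prices.

> **Algorithm 1: Price-Threshold$(Y,\bar M,\lambda)$**
>
> **Input:** a concave, nondecreasing $C^1$ function $Y$ on $[0,\infty)$ with $Y(0)=0$; a number $\bar M$ with $\sum_jY(U_j(\mathbf w))\le\bar M$ for all feasible $\mathbf w$; a number $\lambda>0$.
>
> **Initialization:** $c=\ln(e+m\bar M/\lambda)$ and $\Phi(z)=\frac\lambda m(e^{cz}-1)$.
>
> **When agent $t$ arrives:** choose $x_t\in\mathcal X_t$, subject to the capacities, to maximize $\Psi=\sum_jY(U_j)-\sum_i\Phi(z_i)$.

Resource $i$ has price $\Phi'(z_i)$, and class $j$ is willing to pay $Y'(U_j)$ per unit of utility. Each decision is a concave program.

**Lemma 1 (Price Inequality).** Let $V_j$ be the final utility of class $j$ under Algorithm 1, and let $M=\sum_jY(V_j)$. Every feasible $\mathbf w$ satisfies
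$$\sum\nolimits_jY'(V_j)\,U_j(\mathbf w)\le c\,(\lambda+M).$$

The second component is a *floor*. The **local floor** serves each agent its most valuable option, up to its rate limit, until the agent's class has utility $1/K$. The **global floor** does the same until the total utility is $1$. Both are feasible, since they provide at most one unit of service in total. If a floor is not reached, the classes concerned have at least as much utility as in any feasible allocation.

The *$\delta$-mixture* gives weight $1-\delta$ to Algorithm 1 and weight $\delta$ to a floor.

**Theorem 1 (Efficiency).** We have $\alpha^*=\Theta(\Lambda)$. If $R\to\infty$, then $\alpha^*\sim L+\Lambda$.

The proofs are in Appendix B. The hard instances for all sections are developed in Appendix A.

## 5 Multi-Resource McORA with $\beta$-PF and NSW Guarantees

### 5.1 Fair Allocation with Optimal Guarantees

For proportional fairness we take $Y$ to be logarithmic. A class then spends a constant amount each time its utility doubles, and this can happen about $\Lambda$ times. Prices range over a factor of about $m$, which contributes the factor $L$.

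**Theorem 2 (PF and NSW Guarantees).** There is a deterministic $O(\min\{K,L\}\Lambda)$-PF algorithm. As $m\to\infty$, uniformly in $K$ and $\theta$, suitable $\delta$-mixtures are $(1+o(1))L\Lambda$-PF and $\big(1,(1/e+o(1))L\Lambda\big)$-fair, respectively.

The NSW algorithm spends more on later doublings than on earlier ones. A class that leaves early gets less, but it also spends less. This keeps prices low for the others, and the geometric mean gains a factor of $e$. The next theorem shows that nothing more can be gained.

**Theorem 3 (PF and NSW Lower Bounds).** For all $m,K,\theta$, we have $\beta^*_{\rm PF}\ge\beta_1^*=\Omega(\min\{K,L\}\Lambda)$. If $m\to\infty$ and $K/L\to\infty$, then
$$\beta^*_{\rm PF}\sim L\Lambda\qquad\text{and}\qquad\beta_1^*\sim L\Lambda/e .$$

The product is not an artifact of fractional demands or of varying valuations. Nor does the upper bound need disjoint classes.

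**Corollary 1 (Routing and Overlapping Classes).**

1. For unit-valuation flows on a path with $m$ unit-capacity links, the optimal PF and NSW guarantees are $\Theta(\min\{K,L\}L)$.
2. If an agent's utility may count toward several classes, there is an $O(L\ln(2KR))$-PF algorithm.

For $m=1$, part 2 gives $O(\ln(2K\theta))$. The fractional algorithm of [ZNH+25] for overlapping classes guarantees $\frac{K+1}2(1+\ln\theta)$.

### 5.2 Pareto-Optimal Efficiency-Fairness Trade-off

**Theorem 4 (Pareto Optimality).** Let $m\to\infty$ and $K/L\to\infty$. Consider either PF, or NSW with $\ln\Lambda=o(K)$, and let $\beta^*$ be the corresponding optimal guarantee. Every $\alpha$-competitive algorithm with fairness guarantee $\beta$ satisfies
$$\frac{\alpha^*}{\alpha}+\frac{\beta^*}{\beta}\le1+o(1).$$
Conversely, every pair $(\alpha,\beta)$ for which the left side is less than $1$ is attainable.

Thus, to first order, one cannot do better than dividing the capacity between an efficient and a fair algorithm. The proofs for this section are in Appendix C.

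## 6 Multi-Resource McORA with $(\gamma,\beta)$-Fairness Guarantees

### 6.1 Fair Allocation with Tight Guarantees

For $\gamma<1$, the spending of a class is dominated by its last few doublings. The product collapses to a sum.

**Theorem 5 ($\gamma<1$).** Fix $\gamma\in(0,1)$. Then $\beta_\gamma^*=\Theta(\Lambda+\ln K)$. If $m\to\infty$, $K/L\to\infty$ and $\ln K=o(\Lambda)$, then $\beta^*_\gamma\sim L/(1-\gamma)+\Lambda$.

For $\gamma>1$, the adversary can make any class the bottleneck by later enriching the others. All classes must then be protected at once.

**Theorem 6 ($\gamma>1$).** Fix $\gamma\in(1,\infty]$. Then
$$\beta_\gamma^*=\Theta\Big(\min\big\{R^\sigma L^{1-\sigma},\ K\big(L+\ln(1+R^\sigma/K)\big)\big\}\Big).$$
If $R\to\infty$ and $\ln K=o(\Lambda)$, then $\beta^*_\gamma\sim K(L+\Lambda)$.

### 6.2 Pareto-Optimal Efficiency-Fairness Trade-off

**Theorem 7 (Pareto Optimality for $\gamma>1$).** Fix $\gamma\in(1,\infty]$, and let $R\to\infty$ with $\ln K=o(\Lambda)$. Every $\alpha$-competitive and $(\gamma,\beta)$-fair algorithm satisfies
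$$\frac{\alpha^*}{\min\{\alpha,\beta\}}+\frac{(K-1)\alpha^*}{\beta}\le1+o(1).$$
Conversely, every pair $(\alpha,\beta)$ for which the left side is less than $1$ is attainable.

This includes $m=1$ with any fixed $K$ and $\theta\to\infty$. As $K\to\infty$, the frontier becomes the line of Theorem 4. The proofs for this section are in Appendix D.

## 7 Conclusions and Future Work

We determined the optimal group fairness guarantees for online allocation under general packing constraints. In large systems we also found their leading constants and their trade-off with efficiency.

Several questions remain. Our frontiers are asymptotic, and exact ones for small systems are not known. Our constants depend on $\gamma$, so the transition window around $\gamma=1$ is not described. We also did not treat class-dependent fluctuation ratios, quantity-based fairness, or indivisible requests.

# Appendix

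## A The Hard Instances

By Remark 1 we may assume that the algorithm is deterministic, so the instance may depend on its past decisions. Fix $\epsilon\in(0,1/2]$ and put
$$\rho=\frac1{1-\epsilon},\qquad S=\max\{1,\,1+\lfloor\log_\rho(\epsilon m/2)\rfloor\},\qquad \bar H=\max\Big\{\theta,\frac{\epsilon R}{2L}\Big\}.$$
Since $\epsilon\le\ln\rho\le\epsilon/(1-\epsilon)$, for fixed $\epsilon$ we have
$$(1-\epsilon)L-O(1)\le\epsilon S\le L,\qquad \ln\bar H\ge\Lambda-O(\ln 2L).\tag{1}$$
For bounds up to constants we take $\epsilon=1/2$, so that $S=\Theta(L)$ and $1+\ln\bar H=\Theta(\Lambda)$. For sharp bounds we first pass to the limit in $m,K,\theta$ and then let $\epsilon\to0$.

**Definition A (Stage Game).** The game has stages $0,1,\dots,S$. In each stage the adversary makes finitely many *offers* $(j,H)$, with class $j$ and *height* $H\in[1,\bar H]$. The algorithm immediately takes an *amount* $\xi\ge0$ of each offer, which adds $H\xi$ to $U_j$. Its *cost* is $\xi$ in stage $0$ and $\epsilon\xi$ in later stages. The adversary may stop at any time.

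**Lemma A (Simulation).** We have $S\le m$, and offers can be implemented by agents so that:

1. the algorithm's total cost is at most $1$;
2. an offline allocation can take any amounts totaling $1$ in stage $0$. Alternatively, it can take any amounts totaling $1$ in each of the stages $1,\dots,S$ simultaneously.

*Proof.* If $m<2/\epsilon$, then $S=1$ and $\bar H=\theta$. An offer is then one agent with demand $e_1$, valuation $H$ and rate limit $1$.

Otherwise, set $n_{S+1}=0$, $n_S=1$, and $n_s=\lceil\rho n_{s+1}\rceil$ for $s<S$. Then $d_s=n_s-n_{s+1}\ge\epsilon n_s$, and
$$S\le n_1\le\sum\nolimits_{i=0}^{S-1}\rho^i\le\rho^{S-1}/\epsilon\le m/2 .$$
Together with $S\le L/\epsilon$, this gives $\bar H\le R/(2S)$.

Choose a set $A_1$ of $n_1$ resources. Call the remaining ones, at least $m/2$ in number, *auxiliary*. In stage $0$ the only *block* is $A_1$. In stage $s\ge1$, arrange $A_s$ in a cycle and let the blocks be its arcs of length $d_s$. At the end of the stage, let $D_s$ be a block with the least load, and set $A_{s+1}=A_s\setminus D_s$.

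For an offer $(j,H)$, put $v=\min\{H,\theta\}$ and $\zeta=v/H\le1$. For every block $B$ and every auxiliary resource $k$, send one class-$j$ agent with demand $e_k+\zeta\mathbf 1_B$, valuation $v$ and rate limit $1$. If these agents receive total service $y$, define $\xi=\zeta y$. The utility gained is $vy=H\xi$.

In stage $0$, the offer raises the average load of $A_1$ by $\xi$. In stage $s\ge1$, it raises the average load of $A_s$ by $\xi d_s/n_s\ge\epsilon\xi$. Every resource of $A_s$ lies in equally many arcs, so removing $D_s$ does not lower the average for $s<S$. The average never exceeds $1$, which proves part 1.

For part 2, use the block $A_1$, or the disjoint blocks $D_1,\dots,D_S$. If the game stops during a stage, use any block of that stage. An amount $\xi$ needs service $\xi/\zeta\le\xi m/(2S)$. The total service is thus at most $m/2$, and it fits when spread evenly over the auxiliary resources. ∎

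A *ramp* is a run of offers to one class with heights $H_i=H_1\rho^{i-1}$, for $i=1,\dots,Q$. The *ramp to $H$* has $H_1=1$ and $Q=1+\lfloor\log_\rho H\rfloor$, so $\epsilon Q\ge(1-\epsilon)\ln H$. Suppose the class starts with no utility and has utility $\mu_iH_i$ after offer $i$. With $\mu_0=0$, the amount taken at offer $i$ is
$$\mu_i-(1-\epsilon)\mu_{i-1}.\tag{2}$$

**Lemma B (Forcing).** Suppose a class receives the ramp to $H$ in stage $0$, and one offer of height $H$ in each later stage.

1. If its utility is at least $H_i/\beta$ after each ramp offer $i$, and at least $SH/\beta$ at the end, then it costs at least $((1-\epsilon)\ln H+\epsilon S)/\beta$.
2. Suppose $H=\bar H$, its ramp opens the game, and all offers to other classes have height at most $\epsilon^2\bar H/\alpha$. Then it costs any $\alpha$-competitive algorithm at least $(1-\epsilon)^2(\ln\bar H+\epsilon S)/\alpha$.

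*Proof.* (1) By (2), the amount in stage $0$ is $\mu_Q+\epsilon\sum_{i<Q}\mu_i$. The later amounts total at least $S/\beta-\mu_Q$. Since $1-\epsilon\ge\epsilon$, the cost is at least $\epsilon\sum_{i\le Q}\mu_i+\epsilon S/\beta\ge\epsilon(Q+S)/\beta$.

(2) During the ramp the class is alone, so $\mu_i\ge1/\alpha$. At the end, the offline optimum is at least $S\bar H$. The algorithm's total amount is at most $1/\epsilon$, so the other classes receive at most $\epsilon\bar H/\alpha$. The class therefore ends with at least $(1-\epsilon)S\bar H/\alpha$. Apply part 1 with $\beta=\alpha/(1-\epsilon)$. ∎

Next, let $J$ be a set of classes, each assigned to one stage $s\ge1$. In its stage, class $j\in J$ receives a ramp $H_1,\dots,H_Q$ cut off after $\tau_j$ offers, and it receives nothing else. The $\tau_j\in\{1,\dots,Q,\infty\}$ are i.i.d., and all other offers are fixed in advance. For $i\le Q$, let $\pi_i=\Pr(\tau_j=i)>0$ and $\bar\pi_i=\Pr(\tau_j\ge i)$. Put $\bar\pi_{Q+1}=0$, and define
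$$\omega_i=\bar\pi_i-(1-\epsilon)\bar\pi_{i+1}\ge\epsilon\bar\pi_i,\qquad \bar\mu_{j,i}=\mathbb E[\mu_{j,i}\mid\tau_j=i],$$
where $\mu_{j,i}$ is the quantity $\mu_i$ for class $j$.

**Lemma C (Hidden Stopping).** If the classes in $J$ always cost at most $C$ in total, then $\sum_{j\in J}\sum_{i\le Q}\omega_i\bar\mu_{j,i}\le C/\epsilon$.

*Proof.* On the event $\tau_j\ge i$, the input through the $i$-th offer to class $j$ depends only on the other stopping times. Hence $\mathbb E[\mu_{j,i}\mathbf 1\{\tau_j\ge n\}]=\bar\pi_n\bar\mu_{j,i}$ whenever $i\le n\le Q$. Multiply (2) by $\mathbf 1\{\tau_j\ge i\}$, take expectations, and sum over $i$ and $j$. ∎

## B Proofs of Section 4

### B.1 Proof of Lemma 1

Choosing $x_t=0$ is always allowed, so $\Psi$ never decreases. Therefore, after every step,
$$\sum\nolimits_i\Phi(z_i)\le\sum\nolimits_jY(U_j)\le\bar M<\Phi(1).$$
No capacity constraint is tight, so $x_t$ maximizes the concave function $\Psi$ over all of $\mathcal X_t$.

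Let $g_t$ be the gradient of $\Psi$ in $x_t$ at the chosen point, and let $\Psi_t$ be the value after step $t$. Optimality and concavity give
$$\langle g_t,w_t\rangle\le\langle g_t,x_t\rangle\le\Psi_t-\Psi_{t-1}.$$
Sum over $t$. Over time $Y'(U_j)$ can only fall and $\Phi'(z_i)$ can only rise. Since $z(\mathbf w)\le\mathbf 1$, the final loads $z_i$ satisfy
$$\sum_jY'(V_j)U_j(\mathbf w)\le\sum_i\Phi'(z_i)+M-\sum_i\Phi(z_i)=c\lambda+M+(c-1)\sum_i\Phi(z_i).$$
Finally, use $c\ge1$ and $\sum_i\Phi(z_i)\le M$. ∎

### B.2 Proof of Theorem 1

We prove the upper bound in a form that also serves Theorem 5.

**Proposition A.** Let $\gamma\in[0,1)$, $p=1-\gamma$ and $\delta\in(0,1)$. There is a $(\gamma,\beta)$-fair algorithm with
$$\beta=\max\Big\{\frac1\delta,\ \frac{(1+\delta)^{1/p}}{(1-\delta)\,p}\ln\Big(e+\frac{mK^\gamma R^p}{\delta^2}\Big)\Big\}.$$

*Proof.* Take $\lambda=\delta^2$ and define $u_0$ by $Ku_0^p=\lambda$. Let $Y(u)=(u+u_0)^p-u_0^p\le u^p$ and $\bar M=K^\gamma R^p$. Let $\mathbf x$ be the $\delta$-mixture with the global floor. If the floor is not reached, then $U_j(\mathbf x)\ge\delta U_j(\mathbf w)$ for all $j$, and we are done.

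Otherwise, put $N=\lambda+M=\sum_j(V_j+u_0)^p$. Hölder's inequality and Lemma 1 give
$$\sum_jU_j(\mathbf w)^p\le\Big(\sum_j(V_j+u_0)^{-\gamma}U_j(\mathbf w)\Big)^pN^\gamma\le(c/p)^pN .$$
The sum $\sum_jU_j(\mathbf x)^p$ is at least $(1-\delta)^pM$, and it is at least $\delta^p\ge\delta$. Hence $N\le(1+\delta)(1-\delta)^{-p}\sum_jU_j(\mathbf x)^p$. ∎

Take $\gamma=0$. The choice $\delta=1/2$ gives $\alpha^*=O(\Lambda)$, and $\delta=\Lambda^{-1/2}$ gives $\alpha^*\le(1+o(1))(L+\Lambda)$. Lemma B(2) with no other classes gives $\alpha^*\ge(1-\epsilon)^2(\ln\bar H+\epsilon S)$. Both lower bounds follow from (1). ∎

We will also use the **equal split**. For each class, run an $\hat\alpha$-competitive algorithm on that class's agents alone, and average the $K$ outputs. Then $U_j(\mathbf x)\ge U_j(\mathbf w)/(K\hat\alpha)$ for all $j$ and all feasible $\mathbf w$. Consequently,
$$\beta^*_{\rm PF}\le K\alpha^*\qquad\text{and}\qquad\beta^*_\gamma\le K\alpha^*\ \text{ for every }\gamma.\tag{3}$$

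## C Proofs of Section 5

### C.1 Proof of Theorem 2

Let $\mathbf x$ be a $\delta$-mixture with the local floor. Put $u_0=\delta/K$, $D=\ln(1+R/\delta)$ and $X_j=U_j(\mathbf w)/U_j(\mathbf x)$. A class that does not reach its floor has $X_j\le1/\delta$. Every other class satisfies
$$U_j(\mathbf x)\ge(1-\delta)(V_j+u_0).\tag{4}$$
By concavity, $\bar M=KY(R/K)$ is a valid input to Algorithm 1.

**Proportional fairness.** Take $Y(u)=\ln(1+u/u_0)$, $\bar M=KD$ and $\lambda=\delta KD$. Then $c=\ln(e+m/\delta)$. Lemma 1 and (4) give
$$\frac1K\sum_jX_j\le\frac1\delta+\frac{1+\delta}{1-\delta}\,cD.\tag{5}$$
This is $O(L\Lambda)$ for $\delta=1/2$, and $(1+o(1))L\Lambda$ for $\delta=L^{-1/2}$. The bound $O(K\Lambda)$ follows from (3).

**Nash welfare.** Take $\delta=L^{-1/2}$ and $m$ large enough that $D\ge L$. Define
$$\eta(u)=\ln(1+u/u_0),\qquad h(\eta)=\max\{(1+\delta)D-\eta,\ \delta D\},\qquad Y(u)=\int_0^{\eta(u)}\frac{dy}{h(y)} .$$
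Then $Y'(u)=1/\big((u+u_0)h(\eta(u))\big)$. Since $h$ is $1$-Lipschitz and $h\ge1$, the function $e^\eta h(\eta)$ is nondecreasing. So $Y$ is concave. Integration gives
$$\ln h(\eta(u))=\ln((1+\delta)D)-Y(u)+\frac{(\eta(u)-D)^+}{\delta D}.\tag{6}$$
We have $\bar M=K\ln(1+1/\delta)$. Take $\lambda=\delta K$, so that $c\sim L$.

Write $\eta_j=\eta(V_j)$, $h_j=h(\eta_j)$ and $\bar Y=M/K$. A class that does not reach its floor has $X_j/h_j\le1/(\delta^2D)\le1$. Applying Lemma 1 and (4) to the other classes,
$$\frac1K\sum_j\frac{X_j}{h_j}\le\frac c{1-\delta}\,(\bar Y+\delta'),\qquad\text{where }\delta'=\delta+\frac1c .$$
Since $\sum_jV_j\le R$, we have $\frac1K\sum_j(\eta_j-D)^+\le\frac1K\sum_je^{\eta_j-D}\le1$. Thus (6) gives
$$\prod\nolimits_jh_j^{1/K}\le(1+\delta)D\,e^{-\bar Y+1/(\delta D)}.$$
By AM–GM and the inequality $ye^{-y}\le1/e$,
$$\prod_jX_j^{1/K}\le\frac{1+\delta}{1-\delta}\,cD\,e^{1/(\delta D)}(\bar Y+\delta')e^{-\bar Y}\le\frac{1+\delta}{1-\delta}\,cD\,e^{1/(\delta D)+\delta'-1}.$$
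The right side is $(1/e+o(1))L\Lambda$. ∎

### C.2 Proof of Theorem 3

Use the setting of Lemma C. Spread $J$ evenly over stages $1,\dots,S'$, where $S'\le S$. Each stage has at most $G=\lceil|J|/S'\rceil$ classes. Use the ramp to $H$, with $\pi_i=\kappa/Q$ for some $\kappa\in(0,1]$.

Call class $j$ *stopped* if $\tau_j\le Q$. Let $\mathbf w$ divide the unit amount of each stage equally among the last offers to its stopped classes. Put $X_j=U_j(\mathbf w)/U_j(\mathbf x)$. For an algorithm with a finite guarantee, these ratios are finite in every application below.

**Lemma D.** If the classes in $J$ always cost at most $C$, then
$$\frac1{|J|Q}\sum_{j\in J}\sum_{i\le Q}\mathbb E[\ln X_j\mid\tau_j=i]\ge\ln\frac\Gamma C,\qquad\text{where }\Gamma=\frac{e^{-\kappa}\epsilon^2Q|J|}{1+\kappa G}.$$

*Proof.* Given $\tau_j=i$, we have $X_j=1/(N\mu_{j,i})$, where $N$ counts the stopped classes in the stage of $j$. Also $\mathbb E[N\mid\tau_j=i]\le1+\kappa G$. Jensen's inequality gives
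$$\mathbb E[\ln X_j\mid\tau_j=i]\ge-\ln(1+\kappa G)-\ln\bar\mu_{j,i}.$$
By Lemma C, $\omega_i\ge\epsilon\bar\pi_i$, and Jensen's inequality again,
$$\frac1{|J|Q}\sum_{j,i}\ln(\bar\pi_i\bar\mu_{j,i})\le\ln\frac C{\epsilon^2|J|Q}.$$
Finally, $\bar\pi_i=1-\kappa(i-1)/Q$, so
$$\frac1Q\sum_i\ln\bar\pi_i\ge\int_0^1\ln(1-\kappa y)\,dy=-\sum_{n\ge1}\frac{\kappa^n}{n(n+1)}\ge-\kappa .$$
Combining the three displays proves the lemma. ∎

For a $\beta$-PF algorithm, Lemma D and Jensen's inequality give
$$K\beta\ge\mathbb E\sum_{j\text{ stopped}}X_j=\frac\kappa Q\sum_{j,i}\mathbb E[X_j\mid\tau_j=i]\ge\frac{\kappa|J|\,\Gamma}C.\tag{7}$$
For a $(1,\beta)$-fair algorithm, take $J=[K]$, $\kappa=1$ and $C=1$. Every class is then stopped, and
$$\ln\beta\ge\frac1K\sum_j\mathbb E\ln X_j\ge\ln\Gamma.\tag{8}$$

For the general bound, choose $\epsilon=1/2$, $H=\bar H$ and $S'=\min\{K,S\}$. Then $1+G\le3K/S'$, and (8) gives
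$$\beta\ge\frac{QS'}{12e}=\Omega(\min\{K,L\}\Lambda).$$

Now let $m\to\infty$ and $K/L\to\infty$, with $\epsilon$ and $\kappa$ fixed. Suppose $|J|\ge K-1$, $S'\ge S-1$ and $\ln H\sim\Lambda$. Then $G\to\infty$ and $|J|/G\sim S$. By (1),
$$\kappa\Gamma\sim e^{-\kappa}(\epsilon Q)(\epsilon S)\ge(1-o(1))\,e^{-\kappa}(1-\epsilon)^2L\Lambda.\tag{9}$$
Take $J=[K]$, $S'=S$, $H=\bar H$ and $C=1$. Use (7) with $\kappa=\epsilon$ for PF, and (8) with $\kappa=1$ for NSW. Letting $\epsilon\to0$ gives the constants $1$ and $1/e$, which match Theorem 2. ∎

### C.3 Proof of Corollary 1

(1) The upper bound is Theorem 2. For $m<4$, the lower bound is trivial. Otherwise, put $S=\lfloor\log_4m\rfloor$ and let $A_1$ be a subpath with $4^S$ links. After stage $s$, let $A_{s+1}$ be the more loaded half of $A_s$.

To make an offer of height $2^i$, where $0\le i\le S$, cut $A_s$ into $2^{i+1}$ equal subpaths and send one flow for each. Total service $y$ counts as amount $y/2^i$, and it raises the average load of $A_s$ by half that amount. An offline allocation can take amount $1$ in each stage using only the discarded half.

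This implements stages $1,\dots,S$ of the game with $\epsilon=1/2$, for the ramp to $2^S$. So (8) applies with $Q=S+1$.

(2) The proof of Lemma 1 does not use disjointness of the classes. Let the local floor serve an agent until all of its classes have utility at least $1/K$. Service raises $\sum_j\min\{U_j,1/K\}$ at rate at least $1$, so the floor remains feasible. Each class has utility at most $R$. Hence (5) holds with $D=\ln(1+KR/\delta)$. Take $\delta=1/2$. ∎

### C.4 Proof of Theorem 4

For attainability, take an $\hat\alpha$-competitive algorithm and a $\hat\beta$-fair algorithm, with $\hat\alpha$ and $\hat\beta$ close to $\alpha^*$ and $\beta^*$. Mix them with weights $\hat\alpha/\alpha$ and $\hat\beta/\beta$.

For the converse, we may assume $\alpha,\beta\le\Lambda^3$. Otherwise one term is $o(1)$ and the other is at most $1$.

Treat class $1$ as in Lemma B(2). Treat $J=\{2,\dots,K\}$ as in Lemma D, with $S'=S-1$ and $H=\epsilon^2\bar H/\Lambda^3$. By Lemma B(2), (1) and Theorem 1, in every realization the classes in $J$ cost at most
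$$C=1-\big((1-\epsilon)^3-o(1)\big)\frac{\alpha^*}\alpha .$$

For PF, (7) with $\kappa=\epsilon$ gives $C\ge(1-o(1))\kappa\Gamma/\beta$.

For NSW, take $\kappa=1$ and let $\mathbf w$ give stage $S$ to class $1$. Since $U_1(\mathbf x)\le\bar H/\epsilon$, we have $X_1\ge\epsilon$. Lemma D then gives
$$K\ln\beta\ge\ln\epsilon+(K-1)\ln(\Gamma/C).$$
So $\Gamma/C\le\beta(\beta/\epsilon)^{1/(K-1)}=(1+o(1))\beta$, because $\ln\Lambda=o(K)$.

In both cases, (9) gives $C\ge(1-O(\epsilon)-o(1))\beta^*/\beta$. Let $\epsilon\to0$. ∎

## D Proofs of Section 6

### D.1 Proof of Theorem 5

Put $p=1-\gamma$. Both upper bounds follow from Proposition A, with $\delta=1/2$ and $\delta=\Lambda^{-1/2}$ respectively.

**Order of the lower bound.** Instances with only one class show that $\beta^*_\gamma\ge\alpha^*=\Omega(\Lambda)$.

Next, let classes $1,\dots,K$ in turn send one agent with demand $e_1$, valuation $1$ and rate limit $1$. After $k$ arrivals, comparison with equal division gives $\sum_{i\le k}x_i^p\ge\beta^{-p}k^\gamma$. Multiply by $k^{-1-\gamma}$ and sum over $k\le K$. With $\mathcal H_K=\sum_{k\le K}1/k$, Hölder's inequality and $\sum_ix_i\le1$ give
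$$\beta^{-p}\mathcal H_K\le(1+1/\gamma)\sum\nolimits_ix_i^p\,i^{-\gamma}\le(1+1/\gamma)\,\mathcal H_K^\gamma .$$
Hence $\beta=\Omega(\ln K)$.

**Sharp lower bound.** We may assume $\beta\le\Lambda^2$. In stage $0$, give class $1$ the ramp to $H_0=\bar H/\Lambda^3$. It is alone during the ramp, so $\mu_i\ge1/\beta$ throughout. By (2), the cost left for the other classes is at most
$$C=1-(1-\epsilon)\frac{\ln H_0}\beta .$$
Class $1$ receives no further offers, so its utility is at most $H_0$.

Assign $G=\lfloor(K-1)/S\rfloor$ new classes to each later stage. They form the set $J$ of Lemma C. Their ramp has a constant number $Q$ of levels and ends at $H_Q=\bar H$. Put $q=p/\gamma$ and $\bar\pi_i=\rho^{-q(i-1)}$, with $\tau_j\le Q$ always. For $i<Q$,
$$\frac{\pi_i}{\omega_i}=\frac{1-\rho^{-q}}{1-\rho^{-1-q}}=:p_\epsilon,$$
and $p_\epsilon\to q/(1+q)=p$ as $\epsilon\to0$. Also $\pi_Q=\omega_Q$. Define
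$$Z=\sum_i\pi_iH_i^q=H_1^q\big(1+(Q-1)(1-\rho^{-q})\big).$$
The term $i=Q$ equals $H_1^q$. So if $Q$ is large enough in terms of $\epsilon$ and $\gamma$,
$$Z':=\sum_i\pi_iH_i^q(\pi_i/\omega_i)^q\le p_\epsilon^qZ+H_1^q\le((1+\epsilon)p_\epsilon)^qZ .$$
Jensen's inequality, Hölder's inequality and Lemma C give
$$\mathbb E\sum_{j\in J}U_j(\mathbf x)^p\le\sum_{j,i}\pi_iH_i^p\bar\mu_{j,i}^{\,p}\le\Big(\frac C\epsilon\Big)^p(|J|Z')^\gamma\le\Big(\frac{C(1+\epsilon)p_\epsilon}\epsilon\Big)^p(|J|Z)^\gamma .$$

In each stage, let $\mathbf w$ take the last offer to class $j$ in an amount proportional to $H_{\tau_j}^q$. The stage then contributes $(\sum_jH_{\tau_j}^q)^\gamma$ to $\sum_jU_j(\mathbf w)^p$. Since $G\to\infty$ and $Q$ is fixed, the law of large numbers gives
$$\mathbb E\sum_jU_j(\mathbf w)^p\sim S(GZ)^\gamma=S^p(|J|Z)^\gamma .$$
Class $1$ is negligible, because $(\beta H_0)^p=o(H_1^p)$ and $H_1^p\le(|J|Z)^\gamma$. Fairness therefore forces
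$$\beta C\ge(1-o(1))\frac{\epsilon S}{(1+\epsilon)p_\epsilon}.$$
Now use $\beta=\beta C+(1-\epsilon)\ln H_0$ and (1), and let $\epsilon\to0$. This gives $\beta\ge(1-o(1))(L/p+\Lambda)$. ∎

### D.2 Proof of Theorem 6

Put $b=\gamma-1$ and $\hat R=R/K^{1/\sigma}$. Then $\hat R^\sigma=R^\sigma/K$.

**Upper bounds.** The sharp upper bound is (3). For the general bound, call an online algorithm a *$(u_0,\beta_0)$-floor* if, for every feasible $\mathbf w$, each class obtains at least $\min\{u_0,U_j(\mathbf w)/\beta_0\}$. We claim that such a floor yields
$$\beta^*_\gamma=O\Big(\beta_0+L^{1-\sigma}\big(R/(Ku_0)\big)^\sigma\Big).\tag{10}$$
For $\gamma=\infty$, the floor itself suffices, because $\min_jU_j(\mathbf w)\le R/K$.

For finite $\gamma$, let $\mathbf x$ be the average of the floor and Algorithm 1, run with $Y'(u)=(u+u_0)^{-\gamma}$ and $\lambda=\bar M=Ku_0^{-b}/b$. Then $c=\ln(e+m)$. Each class has $U_j(\mathbf x)\ge(V_j+u_0)/2$ or $U_j(\mathbf x)\ge U_j(\mathbf w)/(2\beta_0)$.

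Let $N=\sum_jU_j(\mathbf w)^{-b}$, which we may assume is finite. By convexity, $N\ge K(K/R)^b$. Hölder's inequality and Lemma 1 give
$$\sum_j(V_j+u_0)^{-b}\le\Big(\sum_j(V_j+u_0)^{-\gamma}U_j(\mathbf w)\Big)^\sigma N^{1-\sigma}\le N\Big(\frac{2c\bar M}N\Big)^\sigma\le N\beta_1^b,$$
where $\beta_1=(2c/b)^{1-\sigma}(R/(Ku_0))^\sigma$. Hence $\sum_jU_j(\mathbf x)^{-b}\le2^b(\beta_0^b+\beta_1^b)N$, which proves (10).

The local floor is a $(1/K,1)$-floor. So (10) gives $\beta^*_\gamma=O(R^\sigma L^{1-\sigma})$.

For a second floor, put $u^*=1+\hat R$. On the agents of class $j$ alone, run Algorithm 1 with $Y(u)=u^*(1-e^{-u/u^*})$, $\bar M=u^*$ and $\lambda=1$. Here $c=\ln(e+mu^*)$. By Lemma 1, either $V_j\ge u^*$ or $U_j(\mathbf w)\le ec(1+V_j)$. The $\frac12$-mixture with the global floor thus gives class $j$ at least $\min\{u^*,U_j(\mathbf w)\}/(2ec)$.

Averaging over the classes yields a $(u^*/\beta_0,\beta_0)$-floor with
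$$\beta_0=2eK\ln(e+mu^*)=O\big(K(L+\ln(1+\hat R^\sigma))\big).$$
For this floor, the second term of (10) is at most $(KL)^{1-\sigma}\beta_0^\sigma=O(\beta_0)$.

**Lower bounds.** To *enrich* a set of classes, stop the stage game. Then, for each of these classes and each resource $i$, send an agent with demand $e_i$, valuation $\theta$ and rate limit $1$. An offline allocation can now give $R/K$ to every enriched class. The algorithm can add nothing to the other classes.

*First construction.* Take $\epsilon=1/2$. In each stage $1,\dots,S$, offer height $1$ to every class. The algorithm's total utility is at most $2$, so its $k$ poorest classes have average utility at most $2/K$. Enrich all the others.

By averaging two offline allocations, we can give $S/(2k)$ to each poor class and $R/(2K)$ to each other class. For finite $\gamma$, convexity gives
$$\beta^b\ge\frac{k(K/2)^b}{k(2k/S)^b+K(2K/R)^b},\qquad\text{so}\qquad\beta\ge2^{-1/b}\min\Big\{\frac{KS}{4k},\ \frac R4\Big(\frac kK\Big)^{1/b}\Big\}.$$
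Choose $k=\lceil K(S/R)^\sigma\rceil\le K$. This gives
$$\beta=\Omega\big(\min\{KL,\ R^\sigma L^{1-\sigma}\}\big).\tag{11}$$
For $\gamma=\infty$, the choice $k=1$ gives $\beta\ge\min\{KS,R\}/4$, so (11) holds as well.

*Second construction.* We use the following lemma.

**Lemma E.** There is $c_0=c_0(\epsilon,\gamma)>0$ with the following property. Suppose that, at some moment, an offline allocation of the offers so far gives class $j$ utility $u\le c_0\hat R$. Then at that moment, any $(\gamma,\beta)$-fair algorithm has $U_j\ge(1-\epsilon)^2u/\beta$.

*Proof.* Enrich all other classes. Some offline allocation gives $(1-\epsilon)u$ to class $j$ and $\epsilon R/K$ to each other class. For $\gamma=\infty$, take $c_0=\epsilon$.

For finite $\gamma$, put $y=(1-\epsilon)^{-b}$. Note that $K(\epsilon R/K)^{-b}=(\epsilon\hat R)^{-b}$. If $c_0$ is small enough, this is at most $(y-1)u^{-b}$. Then
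$$U_j^{-b}\le\beta^b(2y-1)u^{-b}\le\beta^by^2u^{-b},$$
which is the claim. ∎

Let $H=\min\{\bar H,c_0\hat R/S\}$, and suppose $H\ge1$. Give every class the offers of Lemma B. By Lemmas E and B(1), each class costs at least $(1-\epsilon)^3(\ln H+\epsilon S)/\beta$. Therefore
$$\beta\ge(1-\epsilon)^3K(\ln H+\epsilon S).\tag{12}$$
If $R\to\infty$ and $\ln K=o(\Lambda)$, then $\ln H\sim\Lambda$. So (12) and (1) give the sharp lower bound.

For the general bound, take $\epsilon=1/2$. If $H<1$, then $\hat R=O(L)$. In that case $\ln(1+\hat R^\sigma)=O(L)$, and (11) suffices. If $H\ge1$, then (1) and $\hat R\le R$ give $\ln(1+\hat R^\sigma)\le\ln H+O(L)$, and (12) suffices. ∎

### D.3 Proof of Theorem 7

For attainability, we may assume $\alpha\le\beta$. Take an $\hat\alpha$-competitive algorithm with $\hat\alpha$ close to $\alpha^*$. Run one copy on each class alone, with weight $\hat\alpha/\beta$. Run one more copy on all agents, with weight $\hat\alpha(1/\alpha-1/\beta)$. The weights sum to $\hat\alpha/\alpha+(K-1)\hat\alpha/\beta\le1$.

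For every feasible $\mathbf w$, the class copies give each class at least $U_j(\mathbf w)/\beta$. The last copy adds total utility at least $(1/\alpha-1/\beta)\sum_jU_j(\mathbf w)$. The mixture is therefore $(\gamma,\beta)$-fair and $\alpha$-competitive.

For the converse, Theorem 6 gives $K\alpha^*/\beta\le1+o(1)$. This settles the cases $\alpha\ge\beta$ and $\alpha>\Lambda^3$. In the remaining case, treat class $1$ as in Lemma B(2). Give every other class the offers of Lemma B with
$$H=\min\{\epsilon^2\bar H/\Lambda^3,\ c_0\hat R/S\},$$
so that $\ln H\sim\Lambda$. Apply Lemma B(2) to class $1$, and Lemmas E and B(1) to the others. The costs add up to at most $1$, so
$$\frac{(1-\epsilon)^2(\ln\bar H+\epsilon S)}{\alpha}+(K-1)\frac{(1-\epsilon)^3(\ln H+\epsilon S)}{\beta}\le1 .$$
Use (1) and Theorem 1, and let $\epsilon\to0$. ∎
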